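\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathfrak{S}_p}

\title{Point interactions on a discrete set and Jacobi matrices:\\ an elementary proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostenko and Malamud proved that the deficiency indices, lower semiboundedness, discreteness and resolvent comparability of 1--D Schr\"odinger operators with $\delta$- or $\delta'$-interactions on a discrete set are governed by explicit Jacobi matrices, however close the interaction centres are. We give a short self-contained proof, under the same hypotheses and for all four of their matrices. It uses no boundary triplets, linear relations, Weyl functions or Krein formula. One integration by parts connects the differential operator with the matrix, and the spectral properties are carried across by a single bounded map and its right inverse.
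\end{abstract}

\noindent{\bf Keywords:} point interaction, Jacobi matrix, deficiency indices, semiboundedness, discrete spectrum

\medskip
\noindent{\bf AMS Subject classification:} 34L40, 47B25, 47B36, 81Q10

\tableofcontents

\section{Introduction}

Hamiltonians with point interactions are among the standard solvable models of quantum mechanics, the Kronig--Penney crystal being the oldest example (see \cite{AGHH}). We are concerned with infinitely many centres on an interval. Let
\[
0=x_0<x_1<x_2<\dots,\qquad x_n\to x_\infty\le\infty,
\]
and put $X=\{x_n\}_{n\ge1}$, $\cI=[0,x_\infty)$, $d_n=x_n-x_{n-1}$. Given real sequences $\alpha$ and $\beta$, restrict $-\mathrm d^2/\mathrm dx^2$ to the functions $f\in W^{2,2}_{\comp}(\cI\setminus X)$ which satisfy, for all $n\in\N$,
\begin{equation}\label{delta}
f'(0)=0,\qquad f(x_n+)=f(x_n-),\qquad f'(x_n+)-f'(x_n-)=\alpha_nf(x_n),
\end{equation}
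or, respectively,
\begin{equation}\label{deltaprime}
f'(0)=0,\qquad f'(x_n+)=f'(x_n-),\qquad f(x_n+)-f(x_n-)=\beta_nf'(x_n).
\end{equation}
This gives densely defined symmetric operators $\rH^0_{X,\alpha}$ and $\rH^0_{X,\beta}$ in $L^2(\cI)$. Their closures $\rH_{X,\alpha}$ and $\rH_{X,\beta}$ are the Hamiltonians with $\delta$- and $\delta'$-interactions. As in \cite[Sections 5 and 6]{KM}, we assume throughout that
\[
d^*:=\sup_n d_n<\infty,\qquad \beta_n\ne0\quad(n\in\N).
\]

We recall the history briefly. If $\inf_nd_n>0$, then $\rH_{X,\alpha}$ is self-adjoint by a theorem of Gesztesy and Kirsch \cite{GK}, and Kochubei \cite{Ko} studied this case by means of boundary triplets. Shubin Christ and Stolz \cite{SS} found that self-adjointness can fail on the half-line when $\inf_nd_n=0$. The general case was treated by Kostenko and Malamud \cite{KM}. With $r_n=\sqrt{d_n+d_{n+1}}$, they introduced the Jacobi matrix $B^{(1)}_{X,\alpha}$ whose diagonal and off-diagonal entries are
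\begin{equation}\label{B1a}
a_n=\frac1{r_n^2}\Bigl(\alpha_n+\frac1{d_n}+\frac1{d_{n+1}}\Bigr),\qquad
b_n=-\frac1{r_nr_{n+1}d_{n+1}},\qquad n\in\N.
\end{equation}
Their main theorem consists of the following assertions.
\begin{description}
\item[$(a)$] \emph{$\rH_{X,\alpha}$ and $B^{(1)}_{X,\alpha}$ have the same deficiency indices.}
\item[$(b)$] \emph{Two self-adjoint Hamiltonians with the same $X$ have resolvent difference in $\Sp$ exactly when their matrices do.}
\item[$(c)$] \emph{A self-adjoint $\rH_{X,\alpha}$ has discrete spectrum exactly when $B^{(1)}_{X,\alpha}$ does and $d_n\to0$. If $\rH_{X,\alpha}$ is not self-adjoint, all its self-adjoint extensions have discrete spectrum.}
\item[$(d)$] \emph{$\rH_{X,\alpha}$ is lower semibounded exactly when $B^{(1)}_{X,\alpha}$ is.}
\end{description}
They also proved $(a)$--$(c)$ for a second matrix, and the analogous statements for $\rH_{X,\beta}$ and two further matrices. Their explicit criteria in terms of $X$, $\alpha$, $\beta$ are obtained by studying these four matrices.

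The proof in \cite{KM} first develops a theory of infinite direct sums of boundary triplets, building on work of Malamud and Neidhardt \cite{MN}. It then computes Weyl functions, establishes their uniform divergence at $-\infty$, and extracts $B^{(1)}_{X,\alpha}$ as the operator part of a linear relation. The conclusions come from Krein's formula and from theorems of Derkach and Malamud \cite{DM}. The later versions for graphs \cite{EKMN,GT,KN} also rest on regularized boundary triplets. Posilicano \cite{Po} gave a simpler treatment of the direct sum step. For $(a)$ alone there is another route, through Sturm--Liouville theory with distributional coefficients; see Mirzoev and Safonova \cite{MS}.

Here we prove the whole correspondence directly (Theorems \ref{th:delta} and \ref{th:deltaprime}). Put $g=-f''$ and write
\begin{equation}\label{split}
f=Ju+Gg,
\end{equation}
where $Ju$ is the piecewise affine interpolant of $f$, $u$ is its normalized coefficient sequence, and $G$ solves the Dirichlet problem between consecutive centres. The interface conditions turn out to say that $J^*g=Bu$, where $B$ is the Jacobi matrix. Since $J^*$ has a bounded right inverse $E$, the map $f\mapsto u$ is bounded in the graph norms and has a bounded right inverse too. Assertions $(a)$--$(c)$ are read off from this. To get $(d)$ we choose $E$ concentrated near the centres, which makes $\|G^{1/2}E\|$ small. All three operators are built from copies of fixed operators on $(0,1)$, so short intervals need no separate attention. From operator theory we need only textbook facts, recalled in Section \ref{ss:sym}.

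Several ingredients are borrowed. The splitting \eqref{split} and the identity \eqref{form} below belong to the extension theory of Krein, Vishik, Birman and Grubb (see \cite{Bi,Gr68}). For these intervals the splitting occurs in \cite[Example 1]{Po}. Piecewise affine functions are used to compare the discrete and continuous problems in \cite[Section 3]{EKMN} and \cite[Chapter 4]{KN}. The matrices and the normalization of $u$ are those of \cite{KM}, and $E$ is made from the dual basis of Scott--Zhang finite element interpolation \cite{SZ}. What we add is the use of $E$ in place of the machinery listed above. This matters most in $(d)$, since semiboundedness does not pass from a boundary operator to the extension in general (see \cite{DM,Gr12}).

Section \ref{s:prelim} contains two preliminary lemmas. In Section \ref{s:rep} we draw the spectral consequences of the relation $J^*g=Bu$. Sections \ref{s:delta} and \ref{s:deltaprime} verify this relation for $\delta$- and $\delta'$-interactions.

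\medskip
\noindent{\bf Notation.} Inner products are linear in the first argument, $\gr A$ is the graph of $A$, and $\dom A$ always carries the graph norm. The Schatten ideals are $\Sp$, $0<p\le\infty$, with $\mathfrak S_\infty$ the compact operators. The finitely supported sequences form $l_{2,0}\subset l_2$. The space $L^2_{\comp}\subset L^2=L^2(\cI)$ consists of the functions vanishing on all but finitely many intervals $(x_{n-1},x_n)$. Those of them that are $W^{2,2}$ on each interval form $W^{2,2}_{\comp}(\cI\setminus X)$. Derivatives are taken interval by interval.

\section{Preliminaries}\label{s:prelim}

\subsection{Symmetric operators}\label{ss:sym}

We use the following facts (see, e.g., \cite{Sch}). If $A$ is closed, densely defined and symmetric, then $A^{**}=A$, the operator $A^*-\I$ is onto, and
\begin{equation}\label{vN}
\dim(\dom A^*/\dom A)=\mathrm n_+(A)+\mathrm n_-(A).
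\end{equation}
The two indices agree if $A$ is \emph{real}, that is, commutes with complex conjugation. A self-adjoint operator has discrete spectrum if and only if its domain is compactly embedded in the Hilbert space.

For self-adjoint $A_1,A_2$ and $z\in\rho(A_1)\cap\rho(A_2)$, write $D_A(z)=(A_2-z)^{-1}-(A_1-z)^{-1}$.

\begin{lemma}\label{l:res}
Let $A_1,A_2$ be self-adjoint in one Hilbert space and $C_1,C_2$ in another. Suppose that bounded linear maps $T_k:\dom A_k\to\dom C_k$ satisfy
\begin{equation}\label{green}
(A_1f_1,f_2)-(f_1,A_2f_2)=(C_1T_1f_1,T_2f_2)-(T_1f_1,C_2T_2f_2)
\end{equation}
for all $f_k\in\dom A_k$. If $D_C(\zeta)\in\Sp$ for some $\zeta$, then $D_A(z)\in\Sp$ for all $z\in\rho(A_1)\cap\rho(A_2)$.
\end{lemma}

\begin{proof}
The left side of \eqref{green} equals $\bigl(D_A(z)(A_1-z)f_1,(A_2-\bar z)f_2\bigr)$, and the right side has the same form with $C$, $\zeta$, $T_kf_k$. Hence $D_A(z)=Y_2^*D_C(\zeta)Y_1$, where $Y_1=(C_1-\zeta)T_1(A_1-z)^{-1}$ and $Y_2=(C_2-\bar\zeta)T_2(A_2-\bar z)^{-1}$ are bounded.
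\end{proof}

\begin{remark}\label{r:bdd}
Adding a fixed bounded self-adjoint operator preserves the deficiency indices, lower semiboundedness and discreteness. By Lemma \ref{l:res} with $T_k=I$, it also preserves the property $D_A(z)\in\Sp$.
\end{remark}

\subsection{Jacobi matrices}

A Jacobi matrix with real entries $a_n$ and $b_n\ne0$ acts by
\[
(Bu)_n=b_{n-1}u_{n-1}+a_nu_n+b_nu_{n+1},
\]
the first term being absent in the first row. We also write $B$ for the closure of this operator from $l_{2,0}$. Then $B^*$ is given by the same formula on all $u\in l_2$ whose image lies in $l_2$. A solution of $B^*u=\pm\I u$ is determined by its first entry, so $\mathrm n_+(B)=\mathrm n_-(B)\le1$. The signs of the $b_n$ can be changed by a diagonal unitary operator and play no role. The next lemma is classical \cite{Akh}, and we include its proof.

\begin{lemma}\label{l:jac}
If $\mathrm n_\pm(B)=1$, then $\sum_n|b_n|^{-1}<\infty$ and $\dom B^*$ is compactly embedded in $l_2$.
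\end{lemma}

\begin{proof}
Choose $p,y\in\dom B^*$ with $(B^*-\I)p=0$, $p_1=1$ and $(B^*-\I)y=(1,0,0,\dots)$. The Wronskian $b_n(p_ny_{n+1}-p_{n+1}y_n)$ is constant and equals $1$ at $n=1$. Thus $\sum_n|b_n|^{-1}\le2\|p\|\,\|y\|$. For $u\in\dom B^*$ and $v=(B^*-\I)u$, variation of constants gives
\[
u_n=u_1p_n+\sum_{k<n}(y_np_k-p_ny_k)v_k .
\]
The first term has rank one, and the second is a Hilbert--Schmidt operator applied to $v$.
\end{proof}

\section{Operators represented by Jacobi matrices}\label{s:rep}

In this section $J,E:l_2\to L^2$ and $G:L^2\to L^2$ are bounded operators with
\begin{equation}\label{JGE}
G\ge0,\qquad J^*E=I,\qquad E\,l_{2,0}\subset L^2_{\comp},\qquad J^*L^2_{\comp}\subset l_{2,0}.
\end{equation}

\begin{definition}\label{d:rep}
A real densely defined symmetric operator $\rH^0$ in $L^2$ is \emph{represented} by the Jacobi matrix $B$ if
\[
\gr\rH^0=\bigl\{\{Ju+Gg,\,g\}:\ u\in l_{2,0},\ g\in L^2_{\comp},\ J^*g=Bu\bigr\}.
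\]
\end{definition}

Fix such a pair, and let $\rH$ be the closure of $\rH^0$.

\subsection{The closure and the adjoint}

\begin{proposition}\label{p:graph}
The graphs of $\rH^*$ and $\rH$ are
\begin{align}
\gr\rH^*&=\bigl\{\{Ju+Gg,\,g\}:\ u\in\dom B^*,\ g\in L^2,\ J^*g=B^*u\bigr\},\label{grH*}\\
\gr\rH&=\bigl\{\{Ju+Gg,\,g\}:\ u\in\dom B,\ g\in L^2,\ J^*g=Bu\bigr\}.\label{grH}
\end{align}
\end{proposition}

\begin{proof}
By Definition \ref{d:rep}, $\{f,g\}\in\gr\rH^*$ means that
\begin{equation}\label{test}
(f-Gg,h)=(J^*g,v)\quad\text{whenever}\quad v\in l_{2,0},\ h\in L^2_{\comp},\ J^*h=Bv.
\end{equation}
Take $v=0$ and $h=(I-EJ^*)w$ with arbitrary $w\in L^2_{\comp}$. This gives $(I-JE^*)(f-Gg)=0$, so $f=Ju+Gg$ for some $u\in l_2$. For $f$ of this form, \eqref{test} reads $(u,Bv)=(J^*g,v)$. Every $v\in l_{2,0}$ occurs here, with $h=EBv$. So \eqref{test} is then equivalent to $u\in\dom B^*$, $B^*u=J^*g$, and \eqref{grH*} follows.

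Now compute $\rH=(\rH^*)^*$ from \eqref{grH*} by the same argument, testing with $v\in\dom B^*$, $h\in L^2$, $J^*h=B^*v$. As $B^{**}=B$, the result is \eqref{grH}.
\end{proof}

Since $E^*J=I$, the sequence $u$ in \eqref{grH*} is determined by $f$. Conversely, given $u\in\dom B^*$ one may take $g=EB^*u$. We thus obtain two maps
\begin{equation}\label{TS}
\begin{aligned}
T&:\dom\rH^*\to\dom B^*,&\qquad Tf&=E^*(f-G\rH^*f),\\
S&:\dom B^*\to\dom\rH^*,&\qquad Su&=Ju+GEB^*u.
\end{aligned}
\end{equation}
They are bounded in the graph norms, because $B^*Tf=J^*\rH^*f$ and $\rH^*Su=EB^*u$. By Proposition \ref{p:graph},
\begin{equation}\label{TSprop}
TS=I,\qquad f\in\dom\rH\iff Tf\in\dom B.
\end{equation}

\subsection{Self-adjointness}

\begin{proposition}\label{p:sa}
$\mathrm n_\pm(\rH)=\mathrm n_\pm(B)\le1$.
\end{proposition}

\begin{proof}
By \eqref{TSprop}, $T$ induces a linear bijection of $\dom\rH^*/\dom\rH$ onto $\dom B^*/\dom B$. Both operators are real, so \eqref{vN} gives the claim.
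\end{proof}

\subsection{Resolvent comparability}

\begin{proposition}\label{p:res}
Let $\rH^0_1,\rH^0_2$ be represented by self-adjoint $B_1,B_2$, with the same $J,G,E$. Then, for $z\in\rho(\rH_1)\cap\rho(\rH_2)$, we have $D_{\rH}(z)\in\Sp$ if and only if $D_B(\I)\in\Sp$.
\end{proposition}

\begin{proof}
Write $f_k=Ju_k+Gg_k\in\dom\rH_k$ as in \eqref{grH}. Since $G=G^*$,
\[
(\rH_1f_1,f_2)-(f_1,\rH_2f_2)=(g_1,Ju_2)-(Ju_1,g_2)=(B_1u_1,u_2)-(u_1,B_2u_2).
\]
Let $T_k,S_k$ be the maps \eqref{TS} for the pair $\rH_k,B_k$. Apply Lemma \ref{l:res} once with $u_k=T_kf_k$ and once, in the opposite direction, with $f_k=S_ku_k$.
\end{proof}

\subsection{Discreteness}

\begin{proposition}\label{p:disc}
Let $G$ be compact. Then $\dom\rH^*$ is compactly embedded in $L^2$ if and only if $\dom B^*$ is compactly embedded in $l_2$.
\end{proposition}

\begin{proof}
The identities $f=JTf+G\rH^*f$ and $u=E^*Su-E^*GEB^*u$ show that each embedding factors through the other, up to a compact term.
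\end{proof}

\subsection{Semiboundedness}

\begin{proposition}\label{p:sb}
Suppose that $J^*$ has bounded right inverses $E_\eps$ with $\eta_\eps:=\|G^{1/2}E_\eps\|\to0$ as $\eps\to0$. Then $\rH$ is lower semibounded if and only if $B$ is.
\end{proposition}

\begin{proof}
For $f=Ju+Gg$ as in \eqref{grH},
\begin{equation}\label{form}
(\rH f,f)=(g,Ju+Gg)=(Bu,u)+\|G^{1/2}g\|^2.
\end{equation}
Let $B\ge-c$ with $c>0$. From $u=E_\eps^*f-E_\eps^*Gg$ we get
\[
\|u\|^2\le2\|E_\eps\|^2\|f\|^2+2\eta_\eps^2\|G^{1/2}g\|^2 .
\]
Fix $\eps$ with $2c\eta_\eps^2\le1$. Then \eqref{form} yields $\rH\ge-2c\|E_\eps\|^2$.

Conversely, let $\rH\ge-c$ with $c>0$, and let $u\in\dom B$. Use \eqref{form} with $g=E_\eps Bu$. As $\eps\to0$, we have $G^{1/2}g\to0$ and hence $f\to Ju$. Therefore $(Bu,u)\ge-c\|Ju\|^2\ge-c\|J\|^2\|u\|^2$.
\end{proof}

\section{Schr\"odinger operators with $\delta$-interactions}\label{s:delta}

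\subsection{Three operators on the unit interval}\label{ss:unit}

Identify $L^2(\cI)$ with $\bigoplus_{n\ge1}L^2(0,1)$ by the unitary map $f\mapsto\{d_n^{1/2}f(x_{n-1}+d_nt)\}_{n\ge1}$. For $0<\eps<1$ let $\varphi_\eps(t)=\eps^{-1}(4-6t/\eps)$ on $(0,\eps)$ and $\varphi_\eps=0$ elsewhere. Then
\begin{equation}\label{phi}
\int_0^1\varphi_\eps\,dt=1,\qquad\int_0^1t\varphi_\eps\,dt=0,\qquad\int_0^1|\varphi_\eps|\,dt\le2.
\end{equation}
Define $\mathsf j,\mathsf e_\eps:\C^2\to L^2(0,1)$ by
\[
\mathsf j(a,b)=a(1-t)+bt,\qquad \mathsf e_\eps(a,b)=a\varphi_\eps(t)+b\varphi_\eps(1-t).
\]
Let $\mathsf k$ be the inverse of $-\mathrm d^2/\mathrm dt^2$ on $(0,1)$ with Dirichlet conditions. It is compact and nonnegative, with kernel $K(t,\tau)=\min(t,\tau)(1-\max(t,\tau))$. Put
\[
\mathbf J=\bigoplus_n\mathsf j,\qquad \mathbf E_\eps=\bigoplus_n\mathsf e_\eps,\qquad G=\bigoplus_nd_n^2\,\mathsf k .
\]
These operators are bounded, $G\ge0$, and $G$ is compact if $d_n\to0$.

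\begin{lemma}\label{l:E}
$\mathbf J^*\mathbf E_\eps=I$ and $\|G^{1/2}\mathbf E_\eps\|^2\le8\eps(d^*)^2$.
\end{lemma}

\begin{proof}
We have $\mathsf j^*h=\bigl(\int_0^1(1-t)h\,dt,\int_0^1th\,dt\bigr)$, so $\mathsf j^*\mathsf e_\eps=I$ by \eqref{phi}. For $t$ in the support of $h=\mathsf e_\eps(a,b)$ we have $0\le K(t,\tau)\le\min(t,1-t)\le\eps$. Hence $(\mathsf kh,h)\le\eps\|h\|_{L^1}^2\le8\eps(|a|^2+|b|^2)$.
\end{proof}

Solving the Dirichlet problem on each interval shows that the functions $f\in W^{2,2}_{\comp}(\cI\setminus X)$ are precisely the sums $\mathbf J\xi+Gg$ with $\xi\in\bigoplus_n\C^2$ finitely supported and $g\in L^2_{\comp}$. Here $g=-f''$ and
\begin{equation}\label{parts}
\begin{aligned}
\xi_n&=d_n^{1/2}\bigl(f(x_{n-1}+),\ f(x_n-)\bigr),\\
(\mathbf J^*g)_n&=d_n^{-1/2}\bigl(f'(x_{n-1}+)-s_n,\ s_n-f'(x_n-)\bigr),
\end{aligned}
\end{equation}
where $s_n=\bigl(f(x_n-)-f(x_{n-1}+)\bigr)/d_n$. The second line is an integration by parts. Below we use the conventions $\alpha_0=s_0=f'(x_0-)=0$.

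\subsection{Parametrization of $\rH_{X,\alpha}$}

{\bf 1. The first matrix.} The value $f(0)$ is unrestricted in \eqref{delta}, so it needs a coordinate of its own. Put $r_0=\sqrt{d_1}$. Let $\widehat B_{X,\alpha}$ be the Jacobi matrix indexed by $n\ge0$ with the entries \eqref{B1a} and $a_0=d_1^{-2}$, $b_0=-(r_0r_1d_1)^{-1}$. Set
\[
(Vu)_n=d_n^{1/2}\Bigl(\frac{u_{n-1}}{r_{n-1}},\frac{u_n}{r_n}\Bigr)\quad(n\ge1),\qquad J=\mathbf JV,\qquad E_\eps=\mathbf E_\eps V,\qquad E=E_{1/2}.
\]
By the definition of $r_n$, the map $V$ is an isometry of $l_2(\N\cup\{0\})$ into $\bigoplus_n\C^2$. Both $V$ and $V^*$ preserve finite supports. So Lemma \ref{l:E} gives \eqref{JGE} and the hypothesis of Proposition \ref{p:sb}.

\begin{proposition}\label{p:a1}
With these $J,G,E$, the operator $\rH^0_{X,\alpha}$ is represented by $\widehat B_{X,\alpha}$.
\end{proposition}

\begin{proof}
By \eqref{parts}, a function $f=\mathbf J\xi+Gg\in W^{2,2}_{\comp}(\cI\setminus X)$ is continuous if and only if $\xi=Vu$ with $u\in l_{2,0}$, and then $u_n=r_nf(x_n)$. For such $f$ and all $n\ge0$,
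\begin{align*}
r_n(J^*g)_n&=f'(x_n+)-f'(x_n-)+s_n-s_{n+1},\\
r_n(\widehat B_{X,\alpha}u)_n&=\alpha_nf(x_n)+s_n-s_{n+1}.
\end{align*}
Thus $J^*g=\widehat B_{X,\alpha}u$ is equivalent to the remaining conditions in \eqref{delta}.
\end{proof}

\noindent{\bf 2. The second matrix.} The other matrix of \cite{KM}, which we denote by $B^{(2)}_{X,\alpha}$, has the entries
\begin{equation}\label{B2a}
a_{2n-1}=\frac{\alpha_{n-1}}{d_n},\qquad a_{2n}=b_{2n-1}=-\frac1{d_n^2},\qquad b_{2n}=\frac1{d_n^{3/2}d_{n+1}^{1/2}},\qquad n\in\N.
\end{equation}
It arises when the affine part matches the value at the left endpoint and the slope at the right one. Let $\tilde{\mathsf j}(a,b)=a+bt$, and let $\tilde{\mathsf k}$ be the inverse of $-\mathrm d^2/\mathrm dt^2$ with the conditions $w(0)=w'(1)=0$. Grouping the entries of $u\in l_2$ into pairs $(u_{2n-1},u_{2n})$, put
\begin{equation}\label{second}
\widetilde J=\bigoplus_n\tilde{\mathsf j},\qquad \widetilde G=\bigoplus_nd_n^2\,\tilde{\mathsf k},\qquad \widetilde E=\bigoplus_n\tilde{\mathsf j}\,(\tilde{\mathsf j}^*\tilde{\mathsf j})^{-1}.
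\end{equation}
These operators satisfy \eqref{JGE}, and $\widetilde G$ is compact if $d_n\to0$.

\begin{proposition}\label{p:a2}
With the operators \eqref{second}, $\rH^0_{X,\alpha}$ is represented by $B^{(2)}_{X,\alpha}$.
\end{proposition}

\begin{proof}
The functions $f\in W^{2,2}_{\comp}(\cI\setminus X)$ are precisely the sums $\widetilde Ju+\widetilde Gg$ with $u\in l_{2,0}$ and $g\in L^2_{\comp}$. Here $g=-f''$, $u_{2n-1}=d_n^{1/2}f(x_{n-1}+)$ and $u_{2n}=d_n^{3/2}f'(x_n-)$. Integration by parts gives
\begin{align*}
d_n^{1/2}(\widetilde J^*g)_{2n-1}&=f'(x_{n-1}+)-f'(x_n-),\\
d_n^{3/2}(\widetilde J^*g)_{2n}&=f(x_n-)-f(x_{n-1}+)-d_nf'(x_n-).
\end{align*}
Subtracting the rows of $B=B^{(2)}_{X,\alpha}$, we find
\begin{equation}\label{rows}
\begin{aligned}
d_n^{1/2}(\widetilde J^*g-Bu)_{2n-1}&=f'(x_{n-1}+)-f'(x_{n-1}-)-\alpha_{n-1}f(x_{n-1}+),\\
d_n^{3/2}(\widetilde J^*g-Bu)_{2n}&=f(x_n-)-f(x_n+).
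\end{aligned}
\end{equation}
These expressions vanish for all $n\in\N$ if and only if \eqref{delta} holds.
\end{proof}

\subsection{Spectral properties}

\begin{theorem}[Kostenko--Malamud \cite{KM}]\label{th:delta}
Let $B_{X,\alpha}$ be either $B^{(1)}_{X,\alpha}$ or $B^{(2)}_{X,\alpha}$.
\begin{description}
\item[$(i)$] $\mathrm n_\pm(\rH_{X,\alpha})=\mathrm n_\pm(B_{X,\alpha})\le1$.
\item[$(ii)$] Let $\rH_{X,\alpha}$ and $\rH_{X,\tilde\alpha}$ be self-adjoint, let $z$ lie in both resolvent sets, and let $0<p\le\infty$. Then
\[
(\rH_{X,\alpha}-z)^{-1}-(\rH_{X,\tilde\alpha}-z)^{-1}\in\Sp
\]
if and only if $(B_{X,\alpha}-\I)^{-1}-(B_{X,\tilde\alpha}-\I)^{-1}\in\Sp$.
\item[$(iii)$] If the indices in $(i)$ equal $1$, every self-adjoint extension of $\rH_{X,\alpha}$ has discrete spectrum. If they equal $0$, the spectrum of $\rH_{X,\alpha}$ is discrete if and only if $d_n\to0$ and the spectrum of $B_{X,\alpha}$ is discrete.
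\item[$(iv)$] $\rH_{X,\alpha}$ is lower semibounded if and only if $B^{(1)}_{X,\alpha}$ is.
\end{description}
\end{theorem}

\begin{proof}
The difference $\widehat B_{X,\alpha}-(0\oplus B^{(1)}_{X,\alpha})$ has three nonzero entries and does not depend on $\alpha$. By Remark \ref{r:bdd}, we may replace $B^{(1)}_{X,\alpha}$ by $\widehat B_{X,\alpha}$ in all four statements. In view of Propositions \ref{p:a1} and \ref{p:a2}, parts $(i)$, $(ii)$ and $(iv)$ are now Propositions \ref{p:sa}, \ref{p:res} and \ref{p:sb}.

We turn to $(iii)$. Suppose that the indices equal $1$. We have $|b_{n-1}|^{-1}=r_{n-1}r_nd_n\ge d_n^2$ for the first matrix and $|b_{2n-1}|^{-1}=d_n^2$ for the second. So Lemma \ref{l:jac} shows that $d_n\to0$ and that $\dom B_{X,\alpha}^*$ is compactly embedded. By Proposition \ref{p:disc}, so is $\dom\rH_{X,\alpha}^*$, and hence so is the domain of every self-adjoint extension.

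Suppose that the indices equal $0$. If $d_n\to0$, Proposition \ref{p:disc} gives the equivalence. Otherwise $d_n\ge c>0$ for infinitely many $n$. Fix $\psi\in C_c^\infty(0,1)$ of norm one, and let $\psi_n$ be its copy in the $n$-th summand of $\bigoplus_nL^2(0,1)$. The $\psi_n$ are orthonormal, and $\|\rH_{X,\alpha}\psi_n\|\le c^{-2}\|\psi''\|$ for those $n$. Hence the spectrum is not discrete.
\end{proof}

\begin{remark}
The survey \cite{KM13} imposes $f(0)=0$ instead of $f'(0)=0$. Omitting the coordinate $u_0$ in Proposition \ref{p:a1} shows that this operator is represented by $B^{(1)}_{X,\alpha}$ itself. So $(i)$--$(iv)$ hold for that pair as well.
\end{remark}

\section{Operators with $\delta'$-interactions}\label{s:deltaprime}

Put $\beta_0^{-1}:=0$. The first matrix $B^{(1)}_{X,\beta}$ attached to $\rH_{X,\beta}$ in \cite{KM} has the entries
\begin{align*}
a_{2n-1}&=\frac1{d_n^2}+\frac{\beta_{n-1}^{-1}}{d_n},&
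a_{2n}&=\frac1{d_n^2}+\frac{\beta_n^{-1}}{d_n},\\
b_{2n-1}&=\frac1{d_n^2},&
b_{2n}&=\frac{\beta_n^{-1}}{\sqrt{d_nd_{n+1}}}.
\end{align*}
The second, $B^{(2)}_{X,\beta}$, has the off-diagonal entries of \eqref{B2a} and the diagonal $a_{2n-1}=0$, $a_{2n}=-(\beta_n+d_n)d_n^{-3}$.

\begin{theorem}[Kostenko--Malamud \cite{KM}]\label{th:deltaprime}
Statements $(i)$--$(iv)$ of Theorem \ref{th:delta} hold with $\rH_{X,\beta}$, $B^{(1)}_{X,\beta}$, $B^{(2)}_{X,\beta}$ in place of $\rH_{X,\alpha}$, $B^{(1)}_{X,\alpha}$, $B^{(2)}_{X,\alpha}$.
\end{theorem}

\begin{proof}
For $B=B^{(1)}_{X,\beta}$ use the operators of Section \ref{ss:unit} and the unitary map $(Vu)_n=(u_{2n-1},-u_{2n})$. Put $J=\mathbf JV$, $E_\eps=\mathbf E_\eps V$ and $E=E_{1/2}$. Again Lemma \ref{l:E} gives \eqref{JGE} and the hypothesis of Proposition \ref{p:sb}. Write $[f]_n=f(x_n+)-f(x_n-)$ and $[f]_0=0$. For $f=Ju+Gg$ with $u\in l_{2,0}$ and $g\in L^2_{\comp}$, the first line of \eqref{parts} gives
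\[
d_n^{1/2}(Bu)_{2n-1}=\beta_{n-1}^{-1}[f]_{n-1}-s_n,\qquad d_n^{1/2}(Bu)_{2n}=\beta_n^{-1}[f]_n-s_n,
\]
and the second gives
\[
d_n^{1/2}(J^*g)_{2n-1}=f'(x_{n-1}+)-s_n,\qquad d_n^{1/2}(J^*g)_{2n}=f'(x_n-)-s_n.
\]
So $J^*g=Bu$ is equivalent to \eqref{deltaprime}.

For $B=B^{(2)}_{X,\beta}$ use the operators \eqref{second}. This matrix is \eqref{B2a} with $\alpha=0$ and with $\beta_nd_n^{-3}$ subtracted from $a_{2n}$. The right sides of \eqref{rows} therefore become
\[
f'(x_{n-1}+)-f'(x_{n-1}-)\qquad\text{and}\qquad\beta_nf'(x_n-)-[f]_n,
\]
and their vanishing is again \eqref{deltaprime}.

Thus both matrices represent $\rH^0_{X,\beta}$, by means of operators that do not depend on $\beta$. Propositions \ref{p:sa}, \ref{p:res} and \ref{p:sb} give $(i)$, $(ii)$ and $(iv)$. Since $|b_{2n-1}|^{-1}=d_n^2$ for both matrices, the proof of $(iii)$ is unchanged.
\end{proof}

\begin{remark}
By Remark \ref{r:bdd}, Theorems \ref{th:delta} and \ref{th:deltaprime} remain true, with the same matrices, when a fixed real potential $q\in L^\infty(\cI)$ is added to the Hamiltonians.
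\end{remark}

\end{document}
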